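\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Proper trivializations and the frame bundle]{Vector bundles trivialized by proper morphisms and functions on the frame bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a normal proper variety over an algebraically closed field. We give a short proof of the theorem, due to Biswas and dos Santos for smooth projective $X$, that a vector bundle trivialized by a proper surjection onto $X$ is essentially finite. The required torsor under a finite group scheme is exhibited directly, as a common level set of the global regular functions on the frame bundle. The argument is the same in all characteristics. It uses no Tannakian duality, semistability, Galois theory or Frobenius morphism.
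\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, of any characteristic, and a normal proper variety $X$ over $k$. This note concerns the following condition on a vector bundle $E$ over $X$:
\begin{enumerate}
\item[\textbf{(T)}] The bundle $f^*E$ is trivial for some surjective morphism $f:Y\longrightarrow X$ whose source is a proper $k$--scheme.
\end{enumerate}

As in \cite{BdS} and \cite{BdS2}, we call $E$ \emph{essentially finite} if $E\cong Q\times^HV$, where $H$ is a finite group scheme over $k$, $Q\longrightarrow X$ is an $H$--torsor and $V$ is a finite dimensional representation of $H$. Nori, who introduced these bundles, showed that this description agrees with his original definition \cite[\S\S 2--3]{nori}; see also Remark (1) in Section \ref{conclusion}. Such a bundle is trivial over $Q$, and $Q\longrightarrow X$ is finite and surjective, so (T) holds. The substance of the following theorem is the converse.

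\begin{thm}\label{main}
On a normal proper variety over $k$, the vector bundles with property {\rm (T)} are exactly the essentially finite ones.
\end{thm}

For smooth projective $X$, this is the main theorem of Biswas and dos Santos \cite{BdS}. They show that the bundles with property (T) form a Tannakian category, pass to curves by Langer's Lefschetz theorem \cite{langer}, and study the maximal destabilizing subsheaf of $f_*\cO_Y$. Another argument with that subsheaf, due to Parameswaran and based on \cite[\S 6]{BP}, is recorded at the end of \cite{BdS2}. Antei and Mehta \cite{AM} treat normal projective $X$. They take a Galois closure and use that the inertia groups act trivially on $H^0(Y,f^*E)$; Langer and Zhang \cite{LZ} have recently applied the same mechanism to isocrystals. Tonini and Zhang \cite{TZ} avoid semistability by working with the quotient stack of a Galois closure and with finite gerbes. Their result, stated for algebraic stacks, contains Theorem \ref{main}. Thus only the proof is new here.

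The proofs in \cite{BdS}, \cite{AM} and \cite{TZ} all have two parts: an argument for generically \'etale $f$, and a second argument showing that $E$ is essentially finite when one of its Frobenius pull--backs is. We replace both by a single construction. Let $P$ be the frame bundle of $E$. A trivialization of $f^*E$ lifts $f$ to $P$, and the global functions on $P$ are constant along this lift when $Y$ is a variety. The corresponding fiber of
\[
P\longrightarrow \Spec H^0(P,\cO_P)
\]
turns out to be the torsor we want. Its structure group is finite because the minimal polynomial of an element integral over a normal domain has coefficients in that domain.

\medskip
\textbf{Remarks:} (a) The ingredients are classical. Functions on $P$ amount to global tensors of $E$, and reducing a structure group to the stabilizer of such tensors is familiar from the theory of holonomy; see for instance \cite{BK}. The constancy of maps from $Y$ to an affine scheme is applied to torsors in \cite[\S 3, Claim A]{BdS2}. Our use of minimal polynomials extends the usual norm argument for line bundles. It also plays the role of the trace in the short argument for characteristic zero given in \cite[\S 4.2, Remark (2)]{BdS}.

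(b) Since $Q\longrightarrow X$ is finite, Theorem \ref{main} shows that $f$ can always be taken finite in (T). This gives the second form of the result, \cite[Theorem 2]{BdS}.

\subsection{Notation and standard facts}\label{conventions}

A variety is a $k$--scheme which is integral, separated and of finite type. Unadorned products are over $k$, and $\cO(Z)$ means $H^0(Z,\cO_Z)$. Fibers, inverse images and stabilizers are scheme--theoretic. Formulas involving points are to be read for points with values in an arbitrary $k$--scheme. For a finite group scheme $H$, an $H$--torsor is a finite, flat and surjective morphism $Q\longrightarrow X$, with a right action of $H$ over $X$, such that $(z,h)\mapsto(z,zh)$ is an isomorphism $Q\times H\longrightarrow Q\times_XQ$.

We use three textbook facts.
\begin{enumerate}
\item[(F1)] If $Z$ is a variety and $T$ is an affine variety, then $\cO(Z\times T)=\cO(Z)\otimes_k\cO(T)$ \cite[III, Proposition 9.3]{hartshorne}.
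\item[(F2)] Direct image under a proper morphism of noetherian schemes preserves coherence \cite[Th\'eor\`eme 3.2.1]{EGA}. In particular, a proper affine morphism of such schemes is finite, and $\cO(Y)=k$ for a proper variety $Y$.
\item[(F3)] Let $A$ be an integrally closed domain with fraction field $K$. If an element of an extension field of $K$ is integral over $A$, then its minimal polynomial over $K$ lies in $A[t]$ \cite[Proposition 5.15]{AtM}.
\end{enumerate}

\section{Reformulation in terms of the frame bundle}\label{frames}

Let $E$ be a vector bundle of rank $r$ on $X$, and put $G=\GL_r$. The \emph{frame bundle} of $E$ is
\[
P=\mathrm{Isom}(\cO_X^{\oplus r},E)\longrightarrow X .
\]
The group $G$ acts on $P$ on the right, and $E\cong P\times^Gk^r$. Over an open set $U\subseteq X$ on which $E$ is trivial, $P$ is $U\times G$. Hence $P$ is a normal variety, affine over $X$.

In Section \ref{conclusion} we prove the following statement.

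\begin{thm}\label{reduction}
Let $Y$ be a proper variety and $f:Y\longrightarrow X$ a surjective morphism with $f^*E$ trivial. Then there are a finite subgroup scheme $H\subseteq G$ and an $H$--stable closed subscheme $Q\subseteq P$ which is an $H$--torsor over $X$.
\end{thm}

\begin{proof}[Deduction of Theorem \ref{main} from Theorem \ref{reduction}]
We have seen that essentially finite bundles satisfy (T). Conversely, let $E$ and $f:Y\longrightarrow X$ be as in (T). The finitely many irreducible components of $Y$ have closed images covering $X$, so one of them maps onto $X$. Apply Theorem \ref{reduction} to this component with its reduced structure. The $H$--equivariant inclusion $Q\subseteq P$ gives $P\cong Q\times^HG$, and therefore $E\cong Q\times^Hk^r$.
\end{proof}

\section{Two lemmas on proper surjections}

The first lemma will show that $H$ is finite. It is the only place where normality is used.

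\begin{lem}\label{integral}
Let $q:Z\longrightarrow W$ be a proper surjective morphism of varieties, with $W$ normal. Then $\cO(Z)$ is integral over $\cO(W)$.
\end{lem}

\begin{proof}
View the function field $k(W)$ inside $k(Z)$, and let $b\in\cO(Z)$. For each non-empty affine open set $U\subseteq W$, the ring $\cO(q^{-1}U)$ is finite over $\cO(U)$ by (F2), so $b$ is integral over $\cO(U)$. By (F3), the minimal polynomial of $b$ over $k(W)$ has coefficients in $\cO(U)$. This monic polynomial does not depend on $U$, so its coefficients lie in $\bigcap_U\cO(U)=\cO(W)$.
\end{proof}

The second will show that $Q$ is flat over $X$, although $f$ need not be flat.

\begin{lem}\label{flat}
Let $f:Y\longrightarrow X$ be proper and surjective, and let $p:Q\longrightarrow X$ be affine and of finite type. Suppose that $Y\times_XQ\cong Y\times H$ over $Y$, where $H$ is a non-empty finite $k$--scheme. Then $p$ is finite, flat and surjective.
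\end{lem}

\begin{proof}
The projection $Y\times H\cong Y\times_XQ\longrightarrow Q$ is surjective, and its composite with $p$ is proper. Hence $p$ is universally closed. It is therefore proper, and finite by (F2).

Each $k$--point of $X$ lifts to $Y$, so the fiber of $p$ over it is isomorphic to $H$. Thus the coherent sheaf $p_*\cO_Q$ has fibers of the same dimension $n=\dim_k\cO(H)>0$ at all closed points. By Nakayama's lemma, there is locally a surjection $\cO_X^{\oplus n}\longrightarrow p_*\cO_Q$. It is bijective on the fibers at closed points, so a section of its kernel vanishes at every closed point, and is zero because $X$ is reduced. Hence $p_*\cO_Q$ is locally free of rank $n>0$.
\end{proof}

\section{Construction of the torsor (end of the proof)}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{reduction}]
A trivialization of $f^*E$ is an $X$--morphism $s:Y\longrightarrow P$. It gives a cartesian square
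\begin{equation}\label{square}
\begin{CD}
Y\times G @>{q}>> P\\
@VVV @VVV\\
Y @>{f}>> X
\end{CD}
\qquad\qquad q(y,g)=s(y)g .
\end{equation}
In particular, $q$ is a proper surjective morphism of varieties.

Let $S=\Spec\cO(P)$, and let $\varphi:P\longrightarrow S$ be the canonical morphism. (We do not need to know that $S$ is of finite type.) By (F1), the action on $P$ gives a coaction $\cO(P)\longrightarrow\cO(P)\otimes_k\cO(G)$, that is, an action of $G$ on $S$ for which $\varphi$ is equivariant. Since $\cO(Y)=k$ and $S$ is affine, $\varphi\circ s$ factors through a $k$--point $w$ of $S$. Therefore
\begin{equation}\label{key}
\varphi(q(y,g))=wg .
\end{equation}
Let $\theta:G\longrightarrow S$ be the orbit map $g\mapsto wg$, and define closed subschemes
\[
H=\theta^{-1}(w)\subseteq G,\qquad Q=\varphi^{-1}(w)\subseteq P .
\]
Then $H$ is the stabilizer of $w$, so it is a subgroup scheme of $G$.

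\smallskip
\emph{The group scheme $H$ is finite.} By (F1) we have $\cO(Y\times G)=\cO(G)$, and \eqref{key} identifies $\theta^*:\cO(P)\longrightarrow\cO(G)$ with $q^*$. This homomorphism is integral by Lemma \ref{integral}. Passing to the fiber over $w$, we find that the finitely generated $k$--algebra $\cO(H)$ is integral over $k$. So it is finite dimensional.

\smallskip
\emph{The scheme $Q$ is an $H$--torsor over $X$.} For points $z$ of $Q$ and $g$ of $G$ we have $\varphi(zg)=wg$, so $zg$ lies in $Q$ exactly when $g$ lies in $H$. Thus $Q$ is $H$--stable, and the isomorphism $P\times G\longrightarrow P\times_XP$, $(z,g)\mapsto(z,zg)$, restricts to an isomorphism $Q\times H\longrightarrow Q\times_XQ$. Finally, \eqref{square} and \eqref{key} give
\[
Y\times_XQ\,\cong\, q^{-1}(Q)\,=\,Y\times H
\]
over $Y$. By Lemma \ref{flat}, $Q\longrightarrow X$ is finite, flat and surjective.
\end{proof}

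This completes the proof of Theorem \ref{main}.

\medskip
\textbf{Remarks:} (1) Passing from the torsor $Q$ to Nori's original definition is elementary. Recall that a bundle $B$ is \emph{finite} if $u(B)\cong v(B)$ for two distinct polynomials $u,v$ with coefficients in $\mathbb N$. The regular representation $R$ of $H$ satisfies $R\otimes R\cong R^{\oplus\dim R}$, so the bundles $Q\times^HR^{\oplus a}$ are finite. Every finite dimensional representation embeds in some $R^{\oplus a}$, so there is an exact sequence of representations $0\to k^r\to R^{\oplus a}\to R^{\oplus b}$. Hence $E$ is the kernel of a map between finite bundles, and such a kernel is essentially finite in the original sense (compare \cite[Proposition 3.8]{nori}).

(2) For a line bundle $E$ one has $\cO(P)=\bigoplus_{n\in\mathbb Z}H^0(X,E^{\otimes n})$. If $E$ has order $m$, the construction returns $H=\mu_m$ and the usual cyclic cover, whether or not the characteristic divides $m$. By contrast, take a line bundle of degree zero and infinite order on a nodal cubic, which is the counterexample of \cite[\S 2.2]{BdS2} for non-normal $X$. Then $\cO(P)=k$, and it is the conclusion of Lemma \ref{integral} that fails.

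\end{document}
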